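# Exact Extrema-Segmented Entropy: Separating Chaos, Timing Noise and Amplitude Noise in a Time Series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Extrema-Segmented Entropy (ExSEnt) cuts a signal at its extrema and compares the entropies $H_D$, $H_A$ and $H_{DA}$ of segment durations, amplitudes and their pairs. Its attribution of complexity to timing, amplitude or coupling has rested on numerical examples. We replace the comparison by an additive decomposition and prove what each term measures for signals generated by smooth flows. For almost every observable, a few consecutive durations determine the state, and so do a few amplitudes. For expansive dynamics with nondegenerate extrema and small independent perturbations of the two features, $H_{DA}-H_A$ is exactly the entropy of the timing noise and $H_{DA}-H_D$ is exactly that of the amplitude noise. The coupling $H_D+H_A-H_{DA}$ is exactly the Kolmogorov–Sinai entropy per segment of the clean system. No noise distribution is needed, and the resolution may be arbitrarily finer than the noise. Under short-range additive Gaussian noise of size $\sigma$, the coupling has error $O(\sigma^2)$, whereas each separate entropy has a bias of order at least $\sigma$.

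## 1 Introduction

A recorded signal can be irregular because its source is chaotic, because its clock fluctuates, or because its gain fluctuates. The Kolmogorov–Sinai (KS) entropy quantifies the first effect. Statistics such as correlation entropy [1] and sample entropy (SampEn) [2] respond to all three.

Kamali, Baroni and Varona [3] proposed ExSEnt to distinguish sources of irregularity. They compute SampEn on the durations and amplitudes of monotone segments. A joint value above both individual values is read as independence, and one below both as coupling. They also suggest that the two features may have different dimensionalities. Their evidence is numerical. Recent work on recursively extracted maxima [4] tracks departures from independent noise, but does not divide an entropy among its sources.

Two earlier lines of research bear on this problem. The first reconstructs states from events. Delay embedding theorems [5–7] have been extended to integrate-and-fire intervals and state-dependent sampling [8, 9]. Hegger and Kantz [10] argued that intervals between events are phase-space observables, and peak-to-peak maps are widely used [11]. For extrema, however, one observable fixes the section, the return map and the features together. These cannot be perturbed separately, so a genericity statement needs its own proof.

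The second line estimates entropy in noise. Coarse partitions approximate the KS entropy when their cells are much larger than the noise [12]. Gaussian-kernel methods correct the correlation entropy using a Gaussian noise model [13, 14]. The noise entropy can be subtracted when the noise is known [15]. Lalley and Nobel [16, 17] showed that orbits of expansive systems can be recovered under small bounded noise, an idea we use below.

We show that durations and amplitudes are two complete records of the same dynamics (Theorem 1). When they are perturbed independently, the information they share is the dynamical entropy, and the remainder is the noise in each (Theorem 2). The same identities hold for the SampEn statistics of [3] in the long-template limit, and they correct its coupling rule (Theorem 3). A single additive noise affects both features, but its first-order effect still cancels from the coupling (Theorem 4).

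Section 2 defines the decomposition and Section 3 proves the results. Sections 4 and 5 discuss their meaning and limits. The work is theoretical and reports no experiments.

## 2 Methodology

The procedure has three steps.

*Segmentation and feature extraction:* cut the signal at its extrema and record each duration and signed amplitude, as in [3] but without an increment threshold.

*Entropy computation:* compute the entropy rates of the two sequences and of their pairing, at a common resolution.

*Decomposition:* split the joint rate into two exclusive parts and one shared part.

### 2.1 Segmentation at local extrema

Let $V$ be a $C^\infty$ vector field on $\mathbb R^n$ with complete flow $\varphi^t$. Let $\Lambda$ be a compact invariant set of upper box dimension $d$. Let $\mu$ be an ergodic invariant probability on $\Lambda$ that is not concentrated at an equilibrium. Its entropy $h_{\rm KS}$ is finite because the flow is smooth.

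Fix any $C^\infty$ function $f_0$ and put $f=f_0+p_\alpha$, where $p_\alpha$ is the polynomial of degree at most $8n$ with coefficient vector $\alpha$. As in [6], "almost every observable" refers to Lebesgue measure in $\alpha$. The clean signal is $s(t)=f(\varphi^tx)$. Writing $\dot f=V\cdot\nabla f$, its nondegenerate extrema occur on

$$\Sigma=\{x\in\Lambda:\dot f(x)=0,\ \ddot f(x)\neq0\}.$$

**Lemma 1.** *For almost every observable and $\mu$-almost every $x$, all critical points of $s$ are nondegenerate, and they occur at a finite positive rate.*

*Proof.* If $x$ is not an equilibrium, put $\psi(t,\alpha)=\dot f(\varphi^tx)/|V(\varphi^tx)|$. This is affine in $\alpha$, and the linear monomials give $|\nabla_\alpha\psi|\ge1$. By parametric transversality, all zeros of $\psi(\cdot,\alpha)$ are simple for almost every $\alpha$.

The unit vector $V/|V|$ moves along orbits with speed at most $\max_\Lambda\|DV\|$. Hence $|\partial_t\psi|$ is bounded, uniformly in $x$ and in $\alpha$ from a fixed cube. The parameters in that cube that produce a zero in a given time interval of length $1/j$ therefore have measure $O(1/j)$. Sum over $j$ such intervals and apply Fatou's lemma. The number of zeros in $[0,1]$ then has an integral over the cube that is bounded uniformly in $x$. Fubini's theorem gives nondegeneracy and a finite rate.

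If the rate were zero, ergodicity would give $\dot f$ one strict sign almost everywhere. This contradicts $\int\dot f\,d\mu=0$. ∎

### 2.2 Feature extraction

For $x\in\Sigma$, let $t_i$ be the successive extremum times, with $t_0=0$. Define

$$D_i=t_i-t_{i-1},\qquad A_i=s(t_i)-s(t_{i-1}),\qquad X_i=\varphi^{t_i}x=P^ix .$$

By Lemma 1, the flow is a suspension over the return map $P$, which preserves an ergodic probability $\nu$ on $\Sigma$. We draw $x$ from $\nu$. By Abramov's formula [18], the KS entropy per segment is

$$h:=h_\nu(P)=\mathbb E[D_1]\,h_{\rm KS}.$$

We call the observed system **uniform** if:

1. $\dot f$ and $\ddot f$ have no common zero on $\Lambda$;
2. $P$ is expansive: for some $\eta>0$, $\sup_{i\in\mathbb Z}|P^ix-P^ix'|\le\eta$ implies $x=x'$.

Under the first condition, every half-orbit meets $\Sigma$. Otherwise $f$ would be constant on its limit set, forcing $\dot f=\ddot f=0$ there. The set $\Sigma$ is compact, and the implicit function theorem shows that $P$ is a homeomorphism and that $D_1,A_1$ are continuous.

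On a hyperbolic set, the first condition implies the second. Indeed, close $P$-orbits give flow orbits that are close after a piecewise linear change of time, and hyperbolic flows are expansive [19]. Appendix A gives an example.

### 2.3 Entropy of extracted features

Let $(\tilde D_i,\tilde A_i)$ be the stationary, possibly noisy, observed features, in any fixed units. Choose a resolution $0<r\le1/2$ and a bin origin $\vartheta\in[0,1)$. Clip each feature to $[-1/r,1/r]$ and round it down to the grid $r(\vartheta+\mathbb Z)$. This gives finite-valued sequences $Y^D$, $Y^A$ and $Y^{DA}=(Y^D,Y^A)$.

Write $\bar H(Y)=\lim_m m^{-1}H(Y_1,\dots,Y_m)$ for the Shannon entropy rate, with natural logarithms, and set

$$H_F=\bar H(Y^F),\qquad F\in\{D,A,DA\}.$$

We use Shannon rates to reach the KS entropy, and return to SampEn in Section 3.3.

### 2.4 Decomposition of the joint entropy

Define the timing, amplitude and coupling indices by

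$$H_{D|A}=H_{DA}-H_A,\qquad H_{A|D}=H_{DA}-H_D,\qquad C=H_D+H_A-H_{DA}.\tag{1}$$

They are nonnegative and sum to $H_{DA}$. This algebra is classical: $C$ is a mutual information rate, a quantity already used to measure coupling between dynamical systems [20]. Our task is to identify the three terms for the extrema of a single signal.

Suppose the observed features are jointly stationary with $(X_i)$. Put

$$N_F=\lim_m \frac1mH(Y^F_1,\dots,Y^F_m\mid x),\qquad L_F=h+N_F-H_F,\qquad J=N_D+N_A-N_{DA}.$$

The **noise entropy** $N_F$ is what remains uncertain when the clean orbit is known. The quantity $L_F$ is the dynamical information lost in observation, and $J\ge0$ is the mutual information rate conditional on $x$. Substitution gives

$$\begin{aligned}C&=h+J-(L_D+L_A-L_{DA}),\\ H_{D|A}&=N_D-J+(L_A-L_{DA}),\\ H_{A|D}&=N_A-J+(L_D-L_{DA}).\end{aligned}\tag{2}$$

**Lemma 2.** *We have $0\le L_{DA}\le\min(L_D,L_A)$. If $Q$ is the itinerary of $(X_i)$ in any finite partition of $\Sigma$, then*

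$$L_F\le h-\bar H(Q)+H(Q_0\mid Y^F).\tag{3}$$

*In particular, $L_F=0$ if the whole sequence $Y^F$ determines $x$.*

*Proof.* Take increasing finite partitions that refine the given one and generate the Borel sets, with itineraries $Q^j$. Then $\bar H(Q^j)\uparrow h$. The Abramov–Rokhlin formula [21] states that the entropy of an extension is the base entropy plus the conditional entropy rate. Thus $\bar H(Q^j,Y^F)\uparrow h+N_F$, and

$$L_F=\lim_j\,[\bar H(Q^j,Y^F)-\bar H(Y^F)].$$

Conditional entropy is nonnegative and decreases under further conditioning, which gives the first claim. It also gives

$$\bar H(Q^j,Y^F)-\bar H(Q,Y^F)\le\bar H(Q^j)-\bar H(Q),\qquad \bar H(Q,Y^F)-\bar H(Y^F)\le H(Q_0\mid Y^F).$$

Adding these proves (3). For the last claim, let $\bar H(Q)$ approach $h$. ∎

## 3 Results

### 3.1 ExSEnt for nonlinear dynamical systems

Let $\Phi_D=(D_1,\dots,D_k)$ and $\Phi_A=(A_1,\dots,A_k)$. Their domain consists of the points of $\Sigma$ whose next $k$ critical points exist and are nondegenerate.

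**Theorem 1 (each feature determines the state).** *For almost every observable:*

*(a) If $k>d-1$, each of $\Phi_D$ and $\Phi_A$ is injective on a set of full $\nu$-measure.*

*(b) If $k>2(d-1)$ and $\Lambda$ has at most countably many periodic orbits, each is injective on its whole domain.*

No hyperbolicity is required, and $\Lambda$ may contain equilibria. If $d<3$, two durations suffice almost surely, as do two amplitudes.

*Proof.* It suffices to treat the smallest admissible $k$, so $k\le2n-1$. Let $\Phi$ be either map.

*Step 1: coordinates independent of the observable.* Choose countably many small compact discs $\Gamma$ transverse to $V$, whose interiors meet every nonequilibrium orbit in $\Lambda$. For small $\varepsilon$, the flow maps $(\Lambda\cap\Gamma)\times[0,\varepsilon]$ into $\Lambda$ by a bi-Lipschitz map. Hence $\Lambda\cap\Gamma$ has upper box dimension at most $d-1$.

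A *chain* is a list of $k+1$ consecutive simple zeros $t_0<\dots<t_k$ of $t\mapsto\dot f(\varphi^tz)$, with $z$ interior to a disc. By the implicit function theorem, countably many smooth local branches $t_i(z,\alpha)$ describe all chains. Put $x_i=\varphi^{t_i}z$.

Perturb $f$ in the direction of a polynomial $p$. Since $\dot f(x_i)=0$, the times and values of the extrema have derivatives

$$\partial_p t_i=-\dot p(x_i)/\ddot f(x_i),\qquad \partial_p[f(x_i)]=p(x_i).$$

For either feature, therefore, $\partial_p\Phi_i=w(x_i)-w(x_{i-1})$, where $w=-\dot p/\ddot f$ or $w=p$.

A polynomial of degree at most $2M-1$ can have arbitrary values and gradients at $M$ distinct points. Also $V(x_i)\ne0$. We can thus prescribe $w$ freely on the union of two chains, which has at most $4n$ points.

*Step 2: rank.* For two branches, let $G(z,z',\alpha)=\Phi(x_0)-\Phi(x'_0)$. We claim that $\partial_\alpha G$ has rank $k$ if $x_0\ne x'_0$ and $x_0$ is not periodic. Otherwise some $c\neq0$ satisfies

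$$\sum_{i=1}^k c_i\,[w(x_i)-w(x_{i-1})-w(x'_i)+w(x'_{i-1})]=0\quad\text{for all }w.$$

Let $j$ be the largest index with $c_j\neq0$. If the chains are disjoint, $w(x_j)$ has coefficient $c_j$. If they meet, they are shifted runs of consecutive extrema on one nonperiodic orbit. The later of $x_j$ and $x'_j$ then has coefficient $\pm c_j$. Either case is a contradiction.

For arbitrary $x_0\ne x'_0$, periodic or not, the first component $G_1$ has nonzero derivative in $\alpha$. Indeed, $x_1\neq x_0$ because maxima and minima alternate, so $w(x_0)$ has coefficient $-1$ or $-2$.

*Step 3: covering.* We use the covering argument of [6]. Let $E$ be a set of pairs $(z,z')$ of upper box dimension less than $k$. Near a zero of $G$ where $\partial_\alpha G$ has rank $k$, the parameters satisfying $|G|\le\varepsilon$ have measure $O(\varepsilon^k)$, uniformly in $(z,z')$. Cover $E$ by $o(\varepsilon^{-k})$ balls of radius $\varepsilon$. A zero in a ball forces $|G|=O(\varepsilon)$ at its centre. Let $\varepsilon\to0$ and take a countable union over neighbourhoods. The parameters admitting a full-rank zero over $E$ form a null set.

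*Step 4: conclusion.* For (b), take $E=(\Lambda\cap\Gamma)\times(\Lambda\cap\Gamma')$. This excludes every coincidence involving a nonperiodic point. For each pair of periodic orbits, possibly equal, apply Step 3 to $G_1$ with $E$ a single point. Only countably many null sets are removed.

For (a), the last argument suffices if $\mu$ is carried by a periodic orbit. Otherwise almost every point is nonperiodic. Fix such a point, choose $z$ on its orbit, and take $E=\{z\}\times(\Lambda\cap\Gamma')$. For almost every $\alpha$, no extremum on this orbit shares its value of $\Phi$ with another point.

The exceptional set of points and parameters is a projection of a Borel set, hence measurable. We may therefore exchange the quantifiers by Fubini's theorem, as in [7]. Finally, a flow-invariant $\mu$-null set meets $\Sigma$ in a $\nu$-null set. ∎

From now on, $f$ belongs to the full-measure set on which Lemma 1 and Theorem 1 hold.

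**Lemma 3.** *A uniform system has a constant $\delta>0$ with the following property. For every $\varepsilon>0$ there is $l\ge1$ such that, for $F=D$ and for $F=A$,*

$$\max_{|i|\le l}|F_i(x)-F_i(x')|\le2\delta\quad\Longrightarrow\quad|x-x'|\le\varepsilon .$$

*Proof.* An expansive homeomorphism has finitely many points of each period, so Theorem 1(b) applies. As $\Sigma$ is compact, each $\Phi_F$ has a uniformly continuous inverse. Choose $\delta$ so that $\|\Phi_F(x)-\Phi_F(x')\|_\infty\le2\delta$ implies $|x-x'|\le\eta$.

If no $l$ worked, a limit of counterexamples would give distinct points whose features differ by at most $2\delta$ at every index. All their iterates would be $\eta$-close, contradicting expansiveness. ∎

We decrease $\delta$ so that $\delta<\min(1,\min D_1,\min|A_1|)$ and features perturbed by at most $\delta$ remain in $[-1/\delta,1/\delta]$.

### 3.2 ExSEnt with timing and amplitude noise

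Let

$$\tilde D_i=D_i+\xi_i,\qquad\tilde A_i=A_i+\zeta_i,\tag{4}$$

where $(X_i,\xi_i,\zeta_i)$ is stationary and the sequences $\xi$ and $\zeta$ are conditionally independent given $x$. This describes a signal whose segments are stretched by a fluctuating clock and rescaled by a separate fluctuating gain. Each noise may be biased, non-Gaussian, serially correlated and state dependent.

**Theorem 2 (exact attribution).** *Under model (4), for every bin origin:*

*(a) For noise of any size and every $r$, we have $C\le h$, $H_{D|A}\ge N_D$ and $H_{A|D}\ge N_A$.*

*(b) For every $\varepsilon>0$ there is $\gamma>0$, independent of the noise, such that all three gaps in (a) are at most $\varepsilon$ whenever $r\le\gamma$ and $\mathbb P(|\xi_1|+|\zeta_1|>\gamma)\le\gamma$.*

*(c) If the system is uniform and $|\xi_i|,|\zeta_i|\le\delta/2$, then for every $0<r\le\delta/2$,*

$$\boxed{\,C=h,\qquad H_{D|A}=N_D,\qquad H_{A|D}=N_A.\,}$$

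*Proof.* Conditional independence gives $J=0$. Part (a) follows from (2) and Lemma 2, which also bound each gap by $L_D+L_A$.

For (b), choose a finite partition with $h-\bar H(Q)\le\varepsilon/4$, and fix $k>d-1$. By Theorem 1(a), $Q_0$ is almost surely a Borel function of $\Phi_D$. Given $\beta>0$, choose compact subsets of the level sets of that function, with total probability at least $1-\beta$. For small $\gamma$, they lie in $[-1/\gamma,1/\gamma]^k$ and are more than $4\gamma$ apart in the maximum norm.

Outside an event of probability $\beta+k\gamma$, the vector $\Phi_D$ lies in one of these sets and $(Y^D_1,\dots,Y^D_k)$ is within $2\gamma$ of it. The nearest set then identifies $Q_0$. Taking $\beta$ and then $\gamma$ small, Fano's inequality gives $H(Q_0\mid Y^D)\le\varepsilon/4$. Thus $L_D\le\varepsilon/2$ by (3). The same argument applies to $L_A$.

For (c), we have $|Y^D_i-D_i(x)|\le\delta$ for all $i$. By Lemma 3, only one $x$ satisfies these inequalities. Hence $L_D=0$ by Lemma 2, and likewise $L_A=0$. ∎

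Thus $\mathbb E[D_1]\,h_{\rm KS}$ is recovered even when $r$ is far below the noise level. Part (a) also shows that, within this model, $C>0$ certifies positive KS entropy at any noise level.

### 3.3 The sample entropy version

For a stationary sequence $W$ and an independent copy $W'$, put

$$c_m(W,r)=\mathbb P\Big(\max_{1\le i\le m}|W_i-W'_i|\le r\Big),\qquad S(W,r)=-\lim_m\frac1m\log c_m(W,r).$$

Pairs of features are compared in the maximum norm. The population value of SampEn is $\log(c_m/c_{m+1})$, so $S$ is its Cesàro limit in the template length. The correlation entropy of the return map is $K_2=\lim_{\varepsilon\to0}S(X,\varepsilon)$ [1].

**Theorem 3.** *Let the system be uniform, with $S(X,\varepsilon)$ defined for small $\varepsilon$. In (4), let $x,\xi,\zeta$ be independent, with $|\xi_i|,|\zeta_i|\le\delta/2$. Let $0<r\le\delta$, and suppose $S(\xi,\cdot)$ and $S(\zeta,\cdot)$ exist near $r$ and are continuous at $r$. Then the rates $S_D,S_A,S_{DA}$ of the observed features at tolerance $r$ exist, and*

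$$S_D+S_A-S_{DA}=K_2,\qquad S_{DA}-S_A=S(\xi,r),\qquad S_{DA}-S_D=S(\zeta,r).$$

The continuity condition holds for i.i.d. noise with a density, where $S(\xi,r)=-\log\mathbb P(|\xi_1-\xi'_1|\le r)$.

*Proof.* Let $\omega$ be a common modulus of continuity of $D_1$ and $A_1$, evaluated at $\varepsilon$. Take $\varepsilon$ so small that $\omega<r$, and take $l$ from Lemma 3.

A match of the states at tolerance $\varepsilon$ and of the noise at tolerance $r-\omega$ gives a match of the observed durations. Conversely, if $m$ observed durations match, their clean values differ by at most $r+\delta\le2\delta$. The middle $m-2l$ states are then $\varepsilon$-close, and the corresponding noise values match at tolerance $r+\omega$. By independence,

$$c_m(X,\varepsilon)\,c_m(\xi,r-\omega)\le c_m(\tilde D,r)\le c_{m-2l}(X,\varepsilon)\,c_{m-2l}(\xi,r+\omega).$$

Letting $m\to\infty$ and then $\varepsilon\to0$ gives $S_D=K_2+S(\xi,r)$. Similarly, $S_A=K_2+S(\zeta,r)$. For pairs, the same bounds contain one state factor and both noise factors. Hence $S_{DA}=K_2+S(\xi,r)+S(\zeta,r)$. ∎

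This corrects the coupling rule of [3] in the long-template limit. A joint match implies both individual matches, so the proposed sign of coupling, $S_{DA}<\min(S_D,S_A)$, never occurs. The proposed sign of independence, $S_{DA}>\max(S_D,S_A)$, occurs in Theorem 3 whenever both noise rates are positive. Yet each observed sequence there determines every clean value of the other.

### 3.4 ExSEnt with additive Gaussian noise

Measurement noise moves both the time and the value of an extremum, and it can create extra extrema. Consider

$$y(t)=s(t)+\sigma g(t),$$

where $g$ is an independent, centred, stationary Gaussian process of unit variance. Assume its covariance is $C^\infty$ and vanishes outside $[-\ell,\ell]$, where $\ell<\min D_1$. White noise filtered by a short smooth kernel is an example. Write $\lambda_2=\operatorname{Var}g'$ and $\lambda_4=\operatorname{Var}g''$, so that $\lambda_2^2\le\lambda_4$.

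Almost surely, the critical points of $y$ are nondegenerate and have finite rate, by Bulinskaya's lemma and Rice's formula [22]. Since $g$ is mixing, the product flow and the feature sequence of $y$ are ergodic. We compute (1) from all extrema of $y$.

**Theorem 4 (second-order accuracy).** *Let the system be uniform and $0<\kappa<\min_\Sigma|\ddot f|$. There are $\sigma_0,c,B>0$ such that the following holds for $0<\sigma\le\sigma_0$ and $0<r\le\delta/2$, with $R=e^{-c/\sigma^2}\log(1/r)$. For every bin origin,*

$$-R\le C-h\le 11\,\frac{\lambda_4\sigma^2}{\kappa^2}+R.\tag{5}$$

*In contrast, for each $F\in\{D,A,DA\}$,*

$$\int_0^1H_F\,d\vartheta-h\ \ge\ \frac12\log\Big(1+\frac{\sigma}{Br}\Big)-R.\tag{6}$$

The remainder $R$ is exponentially small down to $r=\exp(-e^{c/(2\sigma^2)})$. Throughout that range, $C$ has error $O(\sigma^2)$. Each separate entropy, averaged over the bin origin, has bias of order at least $\sigma$, and of order at least $\log(\sigma/r)$ when $r\ll\sigma$.

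*Proof.* Call a quantity *negligible* if it is $O(e^{-c/\sigma^2})$ for some $c>0$, uniformly in $x$.

*Step 1: an auxiliary sequence.* Choose $\rho>0$ such that $\ell+2\rho<\min D_1$ and $|s''|\ge\kappa$ on every window $I_i=[t_i-\rho,t_i+\rho]$. By compactness, $|s'|\ge\kappa'>0$ outside the interiors of the windows. Fix $0<\varepsilon<\min(\kappa,\kappa')$ with

$$\varepsilon^2\le\frac{\kappa^2}{2\lambda_2},\qquad\frac\varepsilon\kappa\le\frac\delta4,\qquad\varepsilon+\frac{\varepsilon^2}{2\kappa}\le\frac\delta4.$$

An interval is *quiet* if $\sigma\max(|g|,|g'|,|g''|)\le\varepsilon$ throughout it. By Gaussian concentration of suprema [22], an interval of bounded length fails to be quiet with negligible probability.

On a quiet window, $y'$ is strictly monotone and changes sign. Let $\tau_i$ be its zero and $v_i=y(\tau_i)$. Since $|s''|\ge\kappa$,

$$|s'(\tau_i)|\le\varepsilon,\qquad|\tau_i-t_i|\le\frac\varepsilon\kappa,\qquad|s(\tau_i)-s(t_i)|\le\frac{s'(\tau_i)^2}{2\kappa}.\tag{7}$$

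On any other window, set $(\tau_i,v_i)=(t_i,s(t_i))$. The auxiliary features are $\tau_i-\tau_{i-1}$ and $v_i-v_{i-1}$, and we mark their entropies by a star.

These features are within $\delta/2$ of the clean ones. As in Theorem 2(c), all $L_F^*$ vanish, so

$$H_F^*=h+N_F^*,\qquad C^*=h+J^*.$$

The windows are more than $\ell$ apart, so the pairs $(\tau_i,v_i)$ are independent given $x$. Data processing yields $0\le J^*\le I(\tau_0;v_0\mid x)$.

*Step 2: dependence within one window.* Fix $x$, and let $\pi_x$ be the probability that $I_0$ is quiet. On that event, use the coordinates

$$z=s'(\tau_0)/\sigma,\qquad u=g(\tau_0).$$

The variable $z$ is a bijective function of $\tau_0$. Thus $b=(s(\tau_0)-s(0))/\sigma$ and $\theta=\sigma/s''(\tau_0)$ are functions of $z$, and $v_0=s(0)+\sigma(u+b)$.

Let $p_0$ and $p_1$ be the centred normal densities with variances $1$ and $\lambda_2$. Rice's formula with marks [22] gives the intensity of critical points of $y$ at time $t$ with $g(t)=u$ as

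$$\sigma^{-1}p_1(s'(t)/\sigma)\,p_0(u)\;\mathbb E\big[\,|s''(t)+\sigma g''(t)|\ \big|\ g(t)=u\big].$$

Here we used that $g'(t)$ is independent of $(g(t),g''(t))$. Conditional on a quiet window, the density of $(z,u)$ is therefore supported on $\sigma|z|\le\varepsilon$ and is at most

$$\pi_x^{-1}p_1(z)p_0(u)\,a(z,u),\qquad a=\mathbb E\big[\,|1+\theta g''|\ \big|\ g=u\big].\tag{8}$$

Mutual information is at most the relative entropy from any product law. Use $p_1\otimes p_0$ as the reference law for $(z,u+b)$. Jensen's inequality gives

$$I(\tau_0;v_0\mid\text{quiet})\le-2\log\pi_x+\log\int_{\sigma|z|\le\varepsilon}p_1(z)\int a^2\,\frac{p_0(u)^2}{p_0(u+b)}\,du\,dz.\tag{9}$$

Given $g=u$, the variable $g''$ has mean $-\lambda_2u$ and variance $\lambda_4-\lambda_2^2$. Hence

$$a^2\le(1-\theta\lambda_2u)^2+\theta^2(\lambda_4-\lambda_2^2).$$

Also $p_0(u)^2/p_0(u+b)=e^{b^2}p_0(u-b)$. With $\chi=\lambda_4\sigma^2/\kappa^2$, the inner integral in (9) is at most

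$$e^{b^2}\big[(1-\theta\lambda_2b)^2+\theta^2\lambda_4\big]\le e^{b^2}(1+2\chi)(1+b^2)\le(1+2\chi)e^{2b^2}.$$

By (7) and the choice of $\varepsilon$,

$$2b^2\le\frac{\sigma^2z^4}{2\kappa^2}\le\frac{z^2}{4\lambda_2}.$$

Using $e^t\le1+te^t$, we obtain

$$\int_{\sigma|z|\le\varepsilon}p_1e^{2b^2}dz\le1+\frac{\sigma^2}{2\kappa^2}\int z^4e^{z^2/(4\lambda_2)}p_1\,dz=1+\frac{6\sqrt2\,\lambda_2^2\sigma^2}{\kappa^2}\le1+9\chi.$$

Thus (9) is at most $11\chi-2\log\pi_x$. Off the quiet event, $(\tau_0,v_0)$ is constant. Removing the conditioning therefore costs at most the binary entropy of $\pi_x$, which is negligible. Averaging over $x$ bounds $J^*$ by $11\chi$ plus a negligible term.

*Step 3: bias of the separate entropies.* Since $a=O(1+|u|)$, formula (8) bounds the densities of $\tau_i$ and $v_i$, given $x$ and a quiet window, by $M=O(1/\sigma)$.

Let $W$ have density at most $M$, and let $W'$ be an independent copy. The entropy of the bin containing $W$ is at least minus the logarithm of the probability that $W$ and $W'$ share a bin. Averaged over $\vartheta$, that probability equals $\mathbb E(1-|W-W'|/r)^+$.

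The density of $W-W'$ is also at most $M$. This expectation is therefore at most $Mr$ when $Mr\le1/2$, and at most $1-1/(4Mr)$ otherwise. Both bounds are at most $(1+1/(4Mr))^{-1}$. By Jensen's inequality, the average bin entropy is at least $\log(1+1/(4Mr))$.

The chain rule and independence of the windows give

$$N_D^*\ge H(Y_1^{D*}\mid x,\tau_0),\qquad N_A^*\ge H(Y_1^{A*}\mid x,v_0).$$

Condition also on whether $I_1$ is quiet, an event of probability at least $1/2$. No clipping occurs, so the preceding estimate applies. Since $H_{DA}^*\ge H_D^*$, this proves (6) for all starred entropies, without $R$.

*Step 4: extra extrema.* Divide time into cells $[t_i-\rho,t_{i+1}-\rho)$. A quiet cell contains exactly one extremum of $y$, namely $(\tau_i,v_i)$.

By Rice's formula, the expected number of extrema in the window of a cell is at most

$$\sup_{|\theta|\le\sigma/\kappa}\mathbb E|1+\theta g''|\le1+2\,\mathbb E(\sigma|g''|/\kappa-1)^+ .$$

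The last term is negligible. The rest of the cell contributes $O(\sigma^{-1}p_1(\kappa'/\sigma))$, which is also negligible. Subtracting the probability that the cell is quiet shows that nonquiet cells contribute a negligible mean number of extrema.

A segment joining two consecutive quiet cells occurs in both the true and the auxiliary sequence. By the ergodic theorem, their words over a long run of cells have a common subsequence that omits at most a negligible fraction $\beta$ of the longer word.

Let $q\le(2r^{-2}+2)^2$ be the alphabet size and $H_{\rm bin}$ the binary entropy function. Either word can be described from the other by listing deleted positions, inserted positions and inserted symbols. This costs at most $2H_{\rm bin}(\beta)+\beta\log q+o(1)$ per symbol of the longer word.

For an ergodic finite-valued process, Kolmogorov complexity per symbol converges almost surely to the entropy rate [23]. This is a flow-invariant event, so it holds for both sequences simultaneously. Allowing for their different lengths gives

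$$|H_F-H_F^*|\le2H_{\rm bin}(\beta)+2\beta\log q.$$

After decreasing $c$ and $\sigma_0$, all these errors are absorbed in $R$. This proves (5) and (6). ∎

### 3.5 Convergence and sampling

For an ergodic finite-valued sequence, the Lempel–Ziv code length per symbol converges almost surely to the entropy rate [24]. Compressing $Y^D$, $Y^A$ and $Y^{DA}$ and forming (1) therefore gives strongly consistent estimates of the three indices whenever the observed features are ergodic. Under Theorem 2(c), these estimates converge to $N_D$, $N_A$ and $h$. They use one scalar record and no model of the flow or the noise.

Finite sampling also leaves the duration entropy of a clean uniform system unchanged.

**Corollary.** *Sample a clean uniform system with step $\Delta\le\delta/4$ and an independent uniform phase. The integer lengths of its monotone runs have entropy rate exactly $h$.*

*Proof.* The increment $s(t+\Delta)-s(t)$ is strictly monotone on each interval $(t_i-\Delta,t_i)$. It has one zero in each such interval and none elsewhere. The sampled extremum is the first grid point after that zero, so the duration errors are smaller than $2\Delta$.

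Apply Theorem 2(c) with $\zeta=0$ and $r<\Delta$, so that rounding loses nothing. It gives $H_D=h+N_D$. For fixed $x$, each sampled extremum index jumps at most once as the phase crosses $[0,\Delta)$. A word of $m$ run lengths thus takes at most $m+2$ values, and $N_D=0$. ∎

## 4 Discussion

These results change how ExSEnt should be read. For a clean flow and almost every observable, Theorem 2(b) makes $H_D$, $H_A$ and $H_{DA}$ tend to the same value $h$ as $r\to0$. Deterministic entropy therefore belongs to both features. It appears in the coupling, while the exclusive terms measure perturbations.

Theorem 1 also addresses the question of dimensionality raised in [3]. The same bound on the embedding dimension serves both features. In the uniform case, both reconstructions are homeomorphic to $\Sigma$ once $k>2(d-1)$, although their smallest successful embedding dimensions may differ.

The results have several limits. They concern entropy rates and give no finite-record error bounds, nor a guarantee at the customary SampEn setting $m=2$. The threshold $\delta$ depends on the system and is not computed. We do not establish uniformity for the Rössler attractor, for which only Theorems 1(a) and 2(a,b) apply without further checks, and then for almost every observable. The embedding proof needs continuously varying durations, so it does not cover the logistic or Rulkov maps. Noise that feeds back into the dynamics is also outside the model. Finally, a disturbance common to both features enters $C$ through $J$, which Theorem 4 controls for short-range Gaussian noise.

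## 5 Conclusion

For almost every observable of a smooth flow, either the durations or the amplitudes of monotone segments determine the state almost surely. For uniform systems with small independent perturbations, this gives an exact division of the joint entropy into timing noise, amplitude noise and KS entropy. Without uniformity, the division holds in the limit of small noise and fine resolution, with no condition on their ratio. Under short-range additive Gaussian noise, the coupling of a uniform system recovers the KS entropy to second order, while each separate entropy is biased at first order or worse.

## Appendix A Mathematical Model

Take the unit-time suspension of the toral automorphism $\begin{pmatrix}2&1\\1&1\end{pmatrix}$ with Lebesgue measure. Embed it smoothly in some $\mathbb R^n$ and extend the vector field with compact support. Let $f_0$ extend $\cos2\pi\tau$, where $\tau$ is the suspension coordinate.

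For small $\alpha$, every orbit has two nondegenerate extrema per circuit. Sliding along orbits conjugates $P$ to the return map on $\mathbb T^2\times\{0,\tfrac12\}$, whose square is the automorphism. The system is therefore uniform. The set of orbits that stay close to a given orbit for $m$ returns has measure of order $((3+\sqrt5)/2)^{-m/2}$. Thus

$$h=K_2=\log\frac{1+\sqrt5}{2}.$$

For almost every small $\alpha$, add independent i.i.d. noises uniform on $[-a,a]$, with $a\le\delta/2$, and take $r=a$. Theorem 3 gives

$$S_D=S_A=h+\log\tfrac43,\qquad S_{DA}=h+2\log\tfrac43.$$

The comparison rule of [3] reports independent features. The decomposition returns the true contributions: $\log\frac43$ from each noise and $h$ from the dynamics.

At $\alpha=0$, the clean durations are constant and the amplitudes alternate. The restriction to almost every observable therefore cannot be removed.

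## References

1. P. Grassberger, I. Procaccia. Estimation of the Kolmogorov entropy from a chaotic signal. *Phys. Rev. A* 28, 2591 (1983).
2. J. S. Richman, J. R. Moorman. Physiological time-series analysis using approximate entropy and sample entropy. *Am. J. Physiol. Heart Circ. Physiol.* 278, H2039 (2000).
3. S. Kamali, F. Baroni, P. Varona. ExSEnt: Extrema-Segmented Entropy Analysis of Time Series. arXiv:2509.07751 (2025).
4. V. Shlyonsky. Recursive extrema extraction tracks temporal organization through progressive data reduction. arXiv:2611.25957 (2026).
5. F. Takens. Detecting strange attractors in turbulence. *Lecture Notes in Math.* 898, 366 (1981).
6. T. Sauer, J. A. Yorke, M. Casdagli. Embedology. *J. Stat. Phys.* 65, 579 (1991).
7. K. Barański, Y. Gutman, A. Śpiewak. A probabilistic Takens theorem. *Nonlinearity* 33, 4940 (2020).
8. T. Sauer. Reconstruction of dynamical systems from interspike intervals. *Phys. Rev. Lett.* 72, 3811 (1994).
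9. J. P. Huke, D. S. Broomhead. Embedding theorems for non-uniformly sampled dynamical systems. *Nonlinearity* 20, 2205 (2007).
10. R. Hegger, H. Kantz. Embedding of sequences of time intervals. *Europhys. Lett.* 38, 267 (1997).
11. M. Candaten, S. Rinaldi. Peak-to-peak dynamics: a critical survey. *Int. J. Bifurcat. Chaos* 10, 1805 (2000).
12. C. Bonanno. The Algorithmic Information Content for randomly perturbed systems. arXiv:math/0309462 (2003).
13. C. Diks. Estimating invariants of noisy attractors. *Phys. Rev. E* 53, R4263 (1996).
14. G. Nolte, A. Ziehe, K.-R. Müller. Noise robust estimates of correlation dimension and $K_2$ entropy. *Phys. Rev. E* 64, 016112 (2001).
15. A. Ostruszka, P. Pakoński, W. Słomczyński, K. Życzkowski. Dynamical entropy for systems with stochastic perturbation. *Phys. Rev. E* 62, 2018 (2000).
16. S. P. Lalley. Beneath the noise, chaos. *Ann. Statist.* 27, 461 (1999).
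17. S. P. Lalley, A. B. Nobel. Denoising deterministic time series. *Dyn. Partial Differ. Equ.* 3, 259 (2006).
18. L. M. Abramov. On the entropy of a flow. *Dokl. Akad. Nauk SSSR* 128, 873 (1959).
19. T. Fisher, B. Hasselblatt. *Hyperbolic Flows*. European Mathematical Society (2019).
20. M. Paluš. Linked by dynamics: wavelet-based mutual information rate as a connectivity measure and scale-specific networks. arXiv:1706.10159 (2017).
21. T. Downarowicz. *Entropy in Dynamical Systems*. Cambridge University Press (2011).
22. J.-M. Azaïs, M. Wschebor. *Level Sets and Extrema of Random Processes and Fields*. Wiley (2009).
23. A. A. Brudno. Entropy and the complexity of the trajectories of a dynamical system. *Trans. Moscow Math. Soc.* 44, 127 (1983).
24. P. C. Shields. *The Ergodic Theory of Discrete Sample Paths*. American Mathematical Society (1996).
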